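\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\X}{\mathcal X}
\newcommand{\dd}{\,\mathrm dx}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\smallskip\noindent{\color{blue}Step #1.}\enspace}

\title{A short proof that generic periodic media\\ have infinitely many spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

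\begin{abstract}
Ammari, Gao and Qiu recently showed that, for suitable ellipticity bounds, an $L^1$-generic periodic divergence-form operator in the plane has infinitely many spectral gaps. We give a short, self-contained proof, valid whenever the ratio of the bounds is at least $9$. We keep their idea of lining the period cell with a rescaled gapped medium, but we never follow a band as the quasi-momentum varies. One elementary inequality for cutoffs of a Bloch eigenfunction, used three times, shows that the spectrum in an energy window of length $10N^2$ has measure $O(N)$. No Combes--Thomas estimate, gauge transformation or perturbation theory is needed.
\end{abstract}

\begin{quotation}\small
\noindent\textit{Keywords.} Bethe--Sommerfeld conjecture, divergence-form operators, spectral gaps, quasimodes, Baire category.

\smallskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 35P05. Secondary 35J15, 35Q61.
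\end{quotation}

{\small\tableofcontents}

\section{Introduction and main result}

Given $0<\alpha\le\beta$, let $\X$ be the set of measurable, $\Z^2$-periodic, real symmetric matrix fields $A$ on $\R^2$ with $\alpha I_2\le A\le\beta I_2$ almost everywhere. We give $\X$ the metric of $L^1$ on a period cell. Each $A\in\X$ defines a self-adjoint operator $H_A=-\diver(A\nabla)$ in $L^2(\R^2)$ through the form
\[
 \int_{\R^2}A\nabla u\cdot\overline{\nabla u}\dd,\qquad u\in H^1(\R^2).
\]
Such operators describe transverse electric waves in a planar photonic crystal.

The purpose of this note is to give a short proof of the following theorem. It is the main result of Ammari, Gao and Qiu \cite[Theorem~1.1]{AGQ}, who state it for an unspecified pair $\alpha,\beta$.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $\beta\ge9\alpha$. Let $\mathcal G$ be the set of $A\in\X$ for which $\R\setminus\sigma(H_A)$ has bounded components $G_1,G_2,\dots$ with
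\[
 \sup G_j\le\inf G_{j+1},\qquad \inf G_j\to\infty.
\]
Then $\mathcal G$ is a dense $G_\delta$ subset of $\X$. In particular, $\mathcal G$ is not empty.
\end{theorem}

\subsection{Background}

The Bethe--Sommerfeld conjecture predicts that the spectrum of a periodic Schr\"odinger operator in dimension at least two contains a half-line. For smooth potentials it is a theorem \cite{Parnovski}, and magnetic potentials may also be allowed \cite{PS}; see the survey \cite{Kuchment16}. Kuchment \cite{Kuchment01} raised the corresponding question for photonic crystals, where the periodic coefficient sits in the principal part. Individual gaps of such operators have long been produced by high contrast \cite{FK,HL}. To our knowledge, \cite{AGQ} contains the only earlier proof of Theorem~\ref{thm:main}.

That proof, in \cite[Sections~2--5 and Appendix~B]{AGQ}, starts from a gapped \emph{seed} $S$ and places $S(Nx)$ in a layer of width comparable to $(\log N)/N$ around the cell boundary. Its main task is to show that the resulting bands are narrow. For this, the equation is rewritten as a first-order system, and a Combes--Thomas estimate gives decay in the layer. A gauge transformation then moves the dependence on the quasi-momentum into the layer. Finally, the Hellmann--Feynman formula bounds the band velocities, and analytic eigenvalue branches are continued through crossings back to quasi-momentum zero.

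\subsection{Main idea of the proof and outline}

We obtain narrow bands directly, from a single eigenfunction. The proof has three parts.
\begin{itemize}
\item[(i)] Separation of variables gives an explicit seed $S$ (Section~\ref{sec:seed}).
\item[(ii)] We place $S(Nx)$ in a layer of \emph{fixed} width and let $N\to\infty$ (Section~\ref{sec:insert}). Take a Bloch eigenfunction whose eigenvalue $\lambda$ lies well inside the rescaled gap of the seed. A cutoff inequality, used twice, shows that the eigenfunction is $O(N^{-2})$ near the cell boundary. Once it is cut off there, it satisfies periodic boundary conditions, whatever its quasi-momentum. A third use of the inequality puts $\lambda$ within $O(N^{-1})$ of a periodic eigenvalue. There are only $O(N^2)$ of these, so they cannot account for a window of length $10N^2$.
\item[(iii)] Having a given point in the spectrum is a closed condition on $A$ (Section~\ref{sec:closed}). Baire's theorem then gives existence and genericity together (Section~\ref{sec:proof}).
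\end{itemize}

The layer construction, the eigenvalue count, the compactness argument in (iii) and the use of Baire's theorem all come from \cite{AGQ}. Our contribution is the argument in (ii), which replaces the band analysis of that paper, together with the use of a separable seed. The devices behind them are classical. The seed is built from a Kronig--Penney medium \cite{KP}. Narrow bands of strongly confining periodic potentials are studied in \cite{Simon,Outassourt}, and comparison with a single cell through cutoff eigenfunctions is standard in that subject. Weighted test functions are the basis of Agmon's method \cite{Agmon}, and the decay of classical waves in a gap is treated in \cite{FKl}. Reversing the signs of some eigenmodes in a test function is known as $T$-coercivity \cite{Ciarlet}; see also \cite[Lemma~2.2]{FH}. None of these results is used below.

\subsection{Notation and preliminaries}

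Since $H_{tA}=tH_A$, we assume from now on that $\alpha=1$ and $\beta\ge9$. Let $\Omega=(0,1)^2$. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega)$, and $\norm{A}_1=\int_\Omega|A|\dd$, where $|A|$ is the operator norm. The grid of cell boundaries and its neighborhoods are
\[
 \Sigma=(\Z\times\R)\cup(\R\times\Z),\qquad
 \Sigma_w=\{x:\dist(x,\Sigma)<w\}.
\]

For $k\in\mathcal B=[-\pi,\pi]^2$, let $V_k=e^{\ii k\cdot x}H^1_{\mathrm{per}}(\Omega)$. This is a closed subspace of $H^1(\Omega)$. It contains $H^1_0(\Omega)$ and is preserved by multiplication by periodic Lipschitz functions. The Bloch fiber $H_A(k)$ is the self-adjoint operator in $L^2(\Omega)$ associated with
\[
 q_A(u,v)=\int_\Omega A\nabla u\cdot\overline{\nabla v}\dd,\qquad u,v\in V_k.
\]
It is nonnegative and has compact resolvent. We use three standard facts. The first is the Floquet decomposition (see \cite{BS,Kuchment16}):
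\begin{equation}\label{eq:floquet}
 \sigma(H_A)=\bigcup_{k\in\mathcal B}\sigma(H_A(k)),\qquad A\in\X.
\end{equation}
Second, since $A\ge I_2$, min--max comparison with the periodic Laplacian gives
\begin{equation}\label{eq:count}
 \#\bigl(\sigma(H_A(0))\cap[0,\Lambda]\bigr)
 \le\#\{n\in\Z^2:4\pi^2|n|^2\le\Lambda\}
 \le\bigl(1+\sqrt\Lambda/\pi\bigr)^2.
\end{equation}
Third, if $S\in\X$ and $N\ge1$ is an integer, then $S_N(x):=S(Nx)$ belongs to $\X$, and dilation of $\R^2$ gives
\begin{equation}\label{eq:scale}
 \sigma(H_{S_N})=N^2\sigma(H_S).
\end{equation}

\section{An explicit seed from separation of variables}\label{sec:seed}

Let $a$ be the $1$-periodic function equal to $1$ on $[0,\frac14)$ and to $9$ on $[\frac14,1)$. Our seed is
\[
 S(x)=\diag\bigl(a(x_1),a(x_2)\bigr)\in\X.
\]

\begin{lemma}\label{lem:seed}
The interval $(36,70)$ does not meet $\sigma(H_S)$.
\end{lemma}

\begin{proof}
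\step{1} \emph{One dimension.}
Let $h(\theta)$ be the operator $f\mapsto-(af')'$ on $(0,1)$ with quasi-momentum $\theta$. Let $f$ be an eigenfunction with eigenvalue $\omega^2>0$, and put $t=\omega/4$. Across an interval of length $c/4$ on which $a=c^2$, the continuous vector $(f,af'/\omega)^{\mathsf T}$ is multiplied by
\[
 T_c=\begin{pmatrix}\cos t&c^{-1}\sin t\\-c\sin t&\cos t\end{pmatrix}.
\]
The matrix $T_3T_1$ for a full period has determinant $1$ and eigenvalue $e^{\ii\theta}$. Hence
\[
 -2\le2\cos\theta=\tr(T_3T_1)=2-\tfrac{16}{3}\sin^2t.
\]
Thus $\sin^2t\le\frac34$, and $t\notin(\pi/3,2\pi/3)$. With $b=16\pi^2/9$, we conclude that $\sigma(h(\theta))\subset[0,b]\cup[4b,\infty)$ for every $\theta$.

\step{2} \emph{Two dimensions.}
Take orthonormal eigenbases $(f_i)$ of $h(k_1)$ and $(g_j)$ of $h(k_2)$. The products $f_i(x_1)g_j(x_2)$ form an orthonormal eigenbasis of $H_S(k)$, and the eigenvalues add. By Step~1, each eigenvalue of $H_S(k)$ is at most $2b<36$ or at least $4b>70$. Now apply \eqref{eq:floquet}.
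\end{proof}

\section{Opening high-energy gaps with a layer of fixed width}\label{sec:insert}

Fix a background $C\in\X$ and a width $0<w<\frac12$. For each integer $N\ge1$, define $A_N\in\X$ and an energy window $I_N$ by
\begin{equation}\label{eq:insert}
 A_N=\begin{cases}S_N&\text{on }\Sigma_w,\\ C&\text{elsewhere},\end{cases}
 \qquad I_N=[45N^2,55N^2].
\end{equation}
In this section, the constants implied by $O(\cdot)$ depend only on $\beta$ and $w$.

\begin{proposition}\label{prop:insert}
The set $I_N\cap\sigma(H_{A_N})$ has Lebesgue measure $O(N)$. In particular, $I_N\not\subset\sigma(H_{A_N})$ for all large $N$.
\end{proposition}

\subsection{The cutoff inequality}

For $\lambda>0$ and a nonnegative self-adjoint operator $H$, we measure the distance from $\lambda$ to the spectrum in relative terms:
\[
 d(\lambda,H)=\inf_{\nu\in\sigma(H)}\frac{|\nu-\lambda|}{\nu+\lambda}\in[0,1].
\]
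The next lemma can be read in two ways. If this distance is large, it bounds an eigenfunction where a cutoff lives. If the eigenfunction is small where the cutoff varies, it bounds the distance.

\begin{lemma}\label{lem:cutoff}
Let $A,B\in\X$ and $k,k'\in\mathcal B$. Let $u$ be an eigenfunction of $H_A(k)$ with eigenvalue $\lambda>0$, and set
\[
 e=\bigl(|A^{1/2}\nabla u|^2+\lambda|u|^2\bigr)^{1/2}.
\]
Let $\chi$ be a real periodic Lipschitz function such that
\begin{itemize}
\item[\rm(a)] $A=B$ almost everywhere on $\{\chi\ne0\}$;
\item[\rm(b)] either $k'=k$, or $\chi=0$ on $\Sigma$.
\end{itemize}
Then
\begin{equation}\label{eq:cutoff}
 d\bigl(\lambda,H_B(k')\bigr)\,\norm{\chi e}\le2\sqrt{\beta/\lambda}\;\norm{e\nabla\chi}.
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
 v=\chi u,\quad d=d(\lambda,H_B(k')),\quad r=\sqrt{\beta/\lambda}\,\norm{e\nabla\chi},\quad
 E(\varphi)=\bigl(|B^{1/2}\nabla\varphi|^2+\lambda|\varphi|^2\bigr)^{1/2}.
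\]
By (b), multiplication by $\chi$ maps $V_k$ into $V_{k'}$ and $V_{k'}$ into $V_k$; in the second case of (b), both images lie in $H^1_0(\Omega)$. Also $\nabla\chi=0$ almost everywhere on $\{\chi=0\}$. So, by (a), we may interchange $A$ and $B$ in any term that has a factor $\chi$ or $\nabla\chi$.

\step{1} \emph{The error made by the cutoff.}
For $\varphi\in V_{k'}$, testing the equation for $u$ with $\chi\varphi$ gives $\lambda\langle v,\varphi\rangle=q_A(u,\chi\varphi)$. Therefore
\[
 q_B(v,\varphi)-\lambda\langle v,\varphi\rangle
 =q_A(\chi u,\varphi)-q_A(u,\chi\varphi)
 =\int_\Omega\bigl(u\,A\nabla\chi\cdot\overline{\nabla\varphi}
   -\overline\varphi\,A\nabla u\cdot\nabla\chi\bigr)\dd.
\]
By the Cauchy--Schwarz inequality, the modulus of the integrand is at most
\[
 \sqrt\beta\,|\nabla\chi|\bigl(|u|\,|B^{1/2}\nabla\varphi|+|A^{1/2}\nabla u|\,|\varphi|\bigr)
 \le\sqrt{\beta/\lambda}\;|\nabla\chi|\,e\,E(\varphi).
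\]
Hence
\begin{equation}\label{eq:error}
 |q_B(v,\varphi)-\lambda\langle v,\varphi\rangle|\le r\,\norm{E(\varphi)}.
\end{equation}

\step{2} \emph{Choice of the test function.}
Expand $v=\sum_jc_j\psi_j$ in an orthonormal eigenbasis of $H_B(k')$, with eigenvalues $\nu_j$. Take $\varphi=\sum_js_jc_j\psi_j$, where $s_j=1$ if $\nu_j\ge\lambda$ and $s_j=-1$ otherwise. Then $\varphi\in V_{k'}$ and
\[
 \norm{E(\varphi)}^2=\norm{E(v)}^2=\sum_j(\nu_j+\lambda)|c_j|^2.
\]
By the definition of $d$ and \eqref{eq:error},
\[
 d\,\norm{E(v)}^2\le\sum_j|\nu_j-\lambda|\,|c_j|^2
 =q_B(v,\varphi)-\lambda\langle v,\varphi\rangle\le r\,\norm{E(v)}.
\]
Thus $d\,\norm{E(v)}\le r$. Finally, $\chi\nabla u=\nabla v-u\nabla\chi$ and $|u|\le e/\sqrt\lambda$, so the triangle inequality gives $\norm{\chi e}\le\norm{E(v)}+r$. Multiplying by $d\le1$ yields $d\,\norm{\chi e}\le2r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:insert}}

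\begin{proof}
Let $\lambda\in I_N\cap\sigma(H_{A_N})$. By \eqref{eq:floquet}, $\lambda$ is an eigenvalue of some fiber $H_{A_N}(k)$. Take an eigenfunction $u$, define $e$ as in Lemma~\ref{lem:cutoff} with $A=A_N$, and normalize so that $\norm e=1$. Note that $\sqrt{\beta/\lambda}=O(N^{-1})$. All our cutoffs are built from the periodic function
\[
 \rho(x)=\max\{0,\,1-\dist(x,\Sigma)/w\}.
\]
It takes values in $[0,1]$, equals $1$ on $\Sigma$, vanishes outside $\Sigma_w$, and satisfies $|\nabla\rho|\le1/w$.

\step{1} \emph{The eigenfunction is small near $\Sigma$.}
By Lemma~\ref{lem:seed}, \eqref{eq:scale} and \eqref{eq:floquet}, $H_{S_N}(k)$ has no spectrum in $(36N^2,70N^2)$. Hence
\[
 d\bigl(\lambda,H_{S_N}(k)\bigr)\ge\min\Bigl\{\frac{45-36}{45+36},\ \frac{70-55}{70+55}\Bigr\}=\frac19.
\]
Apply Lemma~\ref{lem:cutoff} with $B=S_N$ and $k'=k$, first to $\chi=\rho$ and then to $\chi=\rho^2$. This gives
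\begin{equation}\label{eq:small}
 \norm{\rho e}\le\frac{18}{w}\sqrt{\beta/\lambda}=O(N^{-1}),\qquad
 \norm{\rho^2e}\le\frac{36}{w}\sqrt{\beta/\lambda}\;\norm{\rho e}=O(N^{-2}).
\end{equation}

\step{2} \emph{The eigenvalue is close to a periodic one.}
Now take $\chi=1-\rho^3$, which vanishes on $\Sigma$. By \eqref{eq:small}, for large $N$,
\[
 \norm{\chi e}\ge1-\norm{\rho^2e}\ge\frac12,\qquad
 \norm{e\nabla\chi}\le\frac3w\norm{\rho^2e}=O(N^{-2}).
\]
Lemma~\ref{lem:cutoff} with $B=A_N$ and $k'=0$ therefore gives $d(\lambda,H_{A_N}(0))=O(N^{-3})$. So $H_{A_N}(0)$ has an eigenvalue $\nu$ with $|\nu-\lambda|\le O(N^{-3})(\nu+\lambda)$. For large $N$ this forces $\nu\le2\lambda\le110N^2$, and hence
\[
 |\nu-\lambda|=O(N^{-1}).
\]

\step{3} \emph{Counting.}
By \eqref{eq:count}, $H_{A_N}(0)$ has $O(N^2)$ eigenvalues in $[0,110N^2]$. The bounds above are uniform in $\lambda$ and $k$. Thus $I_N\cap\sigma(H_{A_N})$ is covered by $O(N^2)$ intervals of length $O(N^{-1})$, whereas $I_N$ has length $10N^2$.
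\end{proof}

\section{Spectral points under limits of the coefficient}\label{sec:closed}

The only stability property we need concerns one fixed energy.

\begin{lemma}\label{lem:closed}
For each $\lambda>0$, the set $\{A\in\X:\lambda\in\sigma(H_A)\}$ is closed in $\X$.
\end{lemma}

\begin{proof}
Let $C_n\to A$ in $\X$, with $\lambda\in\sigma(H_{C_n})$ for all $n$. By \eqref{eq:floquet}, there are $k_n\in\mathcal B$ and eigenfunctions $u_n$ of $H_{C_n}(k_n)$ with eigenvalue $\lambda$ and $\norm{u_n}=1$. They satisfy $\norm{\nabla u_n}^2\le\lambda$. By Rellich's theorem, along a subsequence, $k_n\to k$ and $u_n\to u$ weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$. Then $\norm u=1$. Moreover $u\in V_k$, because the functions $e^{-\ii k_n\cdot x}u_n\in V_0$ converge weakly in $H^1(\Omega)$ to $e^{-\ii k\cdot x}u$.

For a smooth periodic $p$, put $\varphi_n=e^{\ii k_n\cdot x}p$ and $\varphi=e^{\ii k\cdot x}p$. The $C_n$ are uniformly bounded and converge in $L^1$, so they converge in $L^2$. Hence $C_n\nabla\varphi_n\to A\nabla\varphi$ in $L^2(\Omega)$. Passing to the limit in
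\[
 \langle\nabla u_n,C_n\nabla\varphi_n\rangle=\lambda\langle u_n,\varphi_n\rangle
\]
gives $q_A(u,\varphi)=\lambda\langle u,\varphi\rangle$. Such $\varphi$ are dense in $V_k$, so $\lambda\in\sigma(H_A(k))\subset\sigma(H_A)$.
\end{proof}

\section{Generic media: proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
For integers $m\ge1$, let
\[
 \mathcal F_m=\{A\in\X:[m,\infty)\subset\sigma(H_A)\}.
\]

\step{1} \emph{Each $\mathcal F_m$ is closed and nowhere dense.}
It is an intersection of sets that are closed by Lemma~\ref{lem:closed}. Given $C\in\X$ and $0<w<\frac12$, the coefficient $A_N$ in \eqref{eq:insert} satisfies $\norm{A_N-C}_1\le4\beta w$ for every $N$. By Proposition~\ref{prop:insert}, $A_N\notin\mathcal F_m$ for large $N$. Since $w$ is arbitrarily small, $\mathcal F_m$ has empty interior.

The nonempty set $\X$ is closed in $L^1$, and hence complete. By Baire's theorem, $\X\setminus\bigcup_m\mathcal F_m$ is a dense $G_\delta$ subset of $\X$.

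\step{2} \emph{This subset is $\mathcal G$.}
A coefficient in $\mathcal G$ clearly lies in no $\mathcal F_m$. Conversely, suppose that $A$ lies in no $\mathcal F_m$, so that $\R\setminus\sigma(H_A)$ is unbounded above. The closed set $\sigma(H_A)$ is also unbounded above, since it contains $\sigma(H_A(0))$. We can therefore choose
\[
 \sigma_1<\lambda_1<\sigma_2<\lambda_2<\cdots\to\infty,
 \qquad\sigma_j\in\sigma(H_A),\quad\lambda_j\notin\sigma(H_A).
\]
The component $G_j$ of $\R\setminus\sigma(H_A)$ containing $\lambda_j$ is an open subinterval of $(\sigma_j,\sigma_{j+1})$. Thus $A\in\mathcal G$.
\end{proof}

\section{Concluding remarks}

Apart from the numerical values of the window $I_N$, the proof uses only that the seed belongs to $\X$ and has a gap. Our seed is anisotropic, whereas the seed of \cite{AGQ} is scalar. Using a scalar seed of high contrast, as in \cite{HL,AGQ}, the same argument applies within the closed subset of scalar coefficients.

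The paper \cite{AGQ} also has a second theorem, which prescribes the Chern numbers of the gaps for complex Hermitian coefficients. It is not needed for Theorem~\ref{thm:main}, and we do not treat it here.

\end{document}
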